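\documentclass[reqno]{amsart}
\usepackage[left=3.1cm, right=3.1cm, bottom=4cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Littlewood's estimates via Rolle's theorem]{Littlewood's estimates in the hyperelliptic ensemble \\ via Rolle's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M06, 11M26, 11G20, 26D10, 42A05}
\keywords{Argument function, quadratic $L$-functions, function fields, Bernoulli polynomials, Bohr's inequality, Riemann zeta-function.}

\begin{document}

\begin{abstract}
Carneiro, Darbar, Das, Ismoilov and Ramos used extremal trigonometric polynomials to bound the modulus, the argument, and the antiderivatives of the argument of quadratic $L$-functions over function fields. We give a short elementary proof of their estimates, with the same constants and error terms. The Beurling--Selberg theory is replaced by a count of zeros with Rolle's theorem. The same count answers their two questions on the Riemann zeta-function, under the Riemann hypothesis.
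\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Write $S_0(t)=\frac1\pi\arg\zeta(\frac12+it)$ for the usual argument function, and let $S_1(t), S_2(t),\dots$ be its successive antiderivatives, normalized as in \cite[\S1.1]{CC}. Under the Riemann hypothesis (RH), this is the normalization that gives each of them mean value zero. Littlewood \cite{L} showed that RH implies $\log|\zeta(\frac12+it)|\le O(\log t/\log\log t)$ and
\begin{equation}\label{Littlewood}
S_n(t)\ll_n \frac{\log t}{(\log\log t)^{n+1}}\qquad (n\ge0).
\end{equation}
Chandee and Soundararajan \cite{CS} obtained the constant $\frac12\log 2+o(1)$ in the first estimate. To describe what is known about the second, let $M_\nu$ and $m_\nu$ be the maximum and the minimum of the Bernoulli polynomial $B_\nu$ on $[0,1]$, and put
\begin{equation}\label{defA}
A_n^-:=\frac{\pi^n M_{n+1}}{2\,(n+1)!},\qquad A_n^+:=-\frac{\pi^n m_{n+1}}{2\,(n+1)!}.
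\end{equation}
In particular $A_0^\pm=\frac14$. Under RH, the bounds
\begin{equation}\label{zeta}
-\big(A_n^-+o(1)\big)\frac{\log t}{(\log\log t)^{n+1}}\le S_n(t)\le\big(A_n^++o(1)\big)\frac{\log t}{(\log\log t)^{n+1}}
\end{equation}
were proved for $n=0,1$ by Carneiro, Chandee and Milinovich \cite{CCM}, and for every odd $n\geq 3$ by Carneiro and Chirre \cite[Theorem 1]{CC}; see \cite[\S1.3.1]{CDDIR} for this way of writing their constants. For even $n\ge2$ the constants of \cite{CC} are larger.

\smallskip

Carneiro, Darbar, Das, Ismoilov and Ramos \cite{CDDIR} proved the function field counterpart of \eqref{zeta} for all $n$. Our purpose is to give a simpler proof of their results.

\subsection{Quadratic $L$-functions in the hyperelliptic ensemble}

\subsubsection{Setup}
Let $q$ be a fixed odd prime power, let $d=2g+1\ge3$, and let $\cH_d$ be the set of monic square-free polynomials of degree $d$ in $\F_q[x]$. To $D\in\cH_d$ one attaches
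\begin{equation}\label{Euler}
\cL(u,\chi_D):=\prod_P\big(1-\chi_D(P)\,u^{\deg P}\big)^{-1}\qquad(|u|<1/q),
\end{equation}
where $P$ runs over the monic irreducible polynomials and $\chi_D(P)=\big(\frac DP\big)\in\{0,\pm1\}$ is the quadratic residue symbol. This function is a polynomial of degree $2g$ whose zeros, by Weil's theorem, have modulus $q^{-1/2}$; see \cite{Ros, Weil}. Thus, with $e(x):=e^{2\pi ix}$,
\begin{equation}\label{Weil}
\cL(u,\chi_D)=\prod_{j=1}^{2g}\big(1-q^{1/2}u\,e(-\theta_j)\big),\qquad \theta_j\in\R/\Z.
\end{equation}

In Theorems \ref{Thm1}, \ref{Thm2} and \ref{Thm3} we let $d\to\infty$. Each $o(1)$ there stands for $O(\log_q\log_q d/\log_q d)$, uniformly in $D\in\cH_d$ and $\theta\in\R/\Z$. In Theorem \ref{Thm3} the implied constant may depend on $n$.

\subsubsection{The modulus on the critical circle}
The first estimate is \cite[Theorem 1]{CDDIR}. It goes back to Florea \cite{Flo} and to Bucur, Costa, David, Guerreiro and Lowry-Duda \cite{BCDGL}.

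\begin{theorem}\label{Thm1}
We have
\[
\log\big|\cL\big(q^{-1/2}e(\theta),\chi_D\big)\big|\le\left(\frac{\log2}{2}+o(1)\right)\frac{d}{\log_q d}.
\]
\end{theorem}

\subsubsection{The argument on the critical circle}
Take the branch of $\log\cL(u,\chi_D)$ that vanishes at $u=0$ and is continuous on $|u|\le q^{-1/2}$ away from the zeros. Set
\[
S_0(\theta,\chi_D):=-\frac1\pi\operatorname{Im}\log\cL\big(q^{-1/2}e(\theta),\chi_D\big),
\]
using the average of the two one-sided limits at each $\theta_j$. Our branch is real at $u=q^{-2}$, so this is the function $S(\theta,\chi_D)$ of \cite{AGK, CDDIR}. The next estimate is \cite[Theorem 2]{CDDIR}, which halved the constant implicit in the work of Andrade, Gonek and Keating \cite{AGK}.

\begin{theorem}\label{Thm2}
We have
\[
|S_0(\theta,\chi_D)|\le\left(\frac14+o(1)\right)\frac{d}{\log_q d}.
\]
\end{theorem}

\subsubsection{The antiderivatives of the argument}
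The function $S_0(\cdot,\chi_D)$ has integral zero over $\R/\Z$ (see Lemma \ref{LemRep}). For $n\ge1$, let $S_n(\cdot,\chi_D)$ be the antiderivative of $S_{n-1}(\cdot,\chi_D)$ that again has integral zero. The main result of \cite{CDDIR} reads as follows.

\begin{theorem}\label{Thm3}
For each $n\ge1$, with $A_n^\pm$ as in \eqref{defA}, we have
\[
-\left(\frac{A_n^-}{(2\pi)^n}+o(1)\right)\frac{d}{(\log_q d)^{n+1}}\le S_n(\theta,\chi_D)\le\left(\frac{A_n^+}{(2\pi)^n}+o(1)\right)\frac{d}{(\log_q d)^{n+1}}.
\]
\end{theorem}

\subsection{Lessons from the proof}

\subsubsection{Matching values}
Question A of \cite{CDDIR} asks whether \eqref{zeta} persists for even $n$, and Question B asks for a weaker statement of the same kind. The route suggested there passes through an unsolved Beurling--Selberg problem. Our argument shows that this problem can be avoided.

\begin{theorem}\label{Thm4}
Assume RH. Then \eqref{zeta} holds, as $t\to\infty$, for every even $n\ge2$.
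\end{theorem}

For $n=2$ this lowers the constant $0.0593\ldots$ of \cite{CC} to $\sqrt3\,\pi^2/432=0.0395\ldots$. Theorem \ref{Thm4} is a by-product and plays no part in the proofs of the other three.

\subsubsection{Strategy and earlier work}
In \cite{CDDIR}, Theorems \ref{Thm2} and \ref{Thm3} are deduced from the extremal trigonometric majorants and minorants of the Bernoulli periodic functions. These are taken from Carneiro \cite{Car}, who obtains them by Poisson summation from Littmann's extremal entire functions for $x^n\operatorname{sgn}(x)$ \cite{Lit}. An earlier treatment of the periodic problem is due to Ganelius \cite{Gan}. Theorem \ref{Thm1} is deduced in \cite{CDDIR} from another extremal construction, that of Carneiro and Vaaler \cite{CV}.

\smallskip

We prove Theorems \ref{Thm2} and \ref{Thm3} without any majorant. Discard from $-S_n(\cdot,\chi_D)$ the frequencies below $N\approx2\log_q d$, which are negligible, and compare what remains with the corresponding function for equally spaced zeros. If the bound failed, the two graphs could be made to touch. Their difference would then change sign fewer than $2N$ times, by Rolle's theorem, and at least $2N$ times, because it has no low frequencies. The argument does not need to know where $B_{n+1}$ attains its extrema, and it treats even and odd $n$ alike. For Theorem \ref{Thm1} it is enough to truncate a geometric series. The only non-elementary input to these three proofs is \eqref{Weil}.

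\smallskip

The tools are classical, and although we prove them in full we claim only their application. Lemma \ref{LemSH} is the Sturm--Hurwitz theorem \cite{Hur}. Lemmas \ref{LemKey} and \ref{LemKol} are one-sided limiting cases of H\"ormander's extensions \cite{Hor} of the Bohr--Favard and Kolmogorov inequalities, and Lemma \ref{LemKey} is dual to the approximation problem of \cite{Car, Gan}. Comparison with a translate of the extremal function is the method of Kolmogorov \cite{Kol} and H\"ormander. The reduction to periodic functions in Section \ref{SecZeta} follows Cavaretta \cite{Cav}. Bounding the modulus by integrating a minorant of the Poisson kernel is an idea used for $\zeta(s)$ by Carneiro and Milinovich \cite{CM}.

\section{Auxiliary results}

\subsection{The prime polynomial theorem}
For $k\in\Z$ put $p_k:=\sum_{j=1}^{2g}e(-k\theta_j)$, so that $p_0=2g$ and $p_{-k}=\overline{p_k}$. Comparing the coefficients of $u^k$ in the logarithms of \eqref{Euler} and \eqref{Weil}, we find
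\[
-q^{k/2}p_k=\sum_{\deg P\,\mid\,k}\chi_D(P)^{k/\deg P}\deg P\qquad(k\ge1).
\]
The primes in this sum have product $x^{q^k}-x$, so their degrees add up to $q^k$. Hence $|p_k|\le q^{k/2}$ and, since $q\ge3$,
\begin{equation}\label{EN}
E_N:=\sum_{0<|k|<N}|p_k|\le 3\,q^{N/2}\qquad(N\ge1).
\end{equation}

\subsection{Representation formulas}
For $\nu\ge1$, let $\cB_\nu$ be the $1$-periodic function that agrees with $B_\nu$ on $(0,1)$ and equals the average of its one-sided limits at $0$. Its Fourier series, summed symmetrically, converges everywhere:
\begin{equation}\label{FourierB}
\frac{\cB_\nu(x)}{\nu!}=-\sum_{k\ne0}\frac{e(kx)}{(2\pi ik)^\nu}.
\end{equation}
The following formula appears in \cite{AGK} for $n=0$ and in \cite{CDDIR} in general.

\begin{lemma}\label{LemRep}
For $n\ge0$ and $\theta\in\R/\Z$,
\[
S_n(\theta,\chi_D)=-\sum_{j=1}^{2g}\frac{\cB_{n+1}(\theta-\theta_j)}{(n+1)!}=\sum_{k\ne0}\frac{p_k\,e(k\theta)}{(2\pi ik)^{n+1}}.
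\]
\end{lemma}

\begin{proof}
For $0<x<1$ the number $1-e(x)=2\sin(\pi x)\,e^{i\pi(x-1/2)}$ has principal argument $\pi\cB_1(x)$. With \eqref{Weil} and \eqref{FourierB}, this gives the case $n=0$. The other cases follow by integration.
\end{proof}

\subsection{Functions without low frequencies}

\begin{lemma}\label{LemSH}
Let $h:\R/\Z\to\R$ be integrable, and continuous and non-zero outside a finite set $X$. If $\widehat h(k)=0$ for $|k|<N$, then $X$ has at least $2N$ points.
\end{lemma}

\begin{proof}
Going around the circle, $h$ changes sign at an even number of points $x_1,\dots,x_{2\ell}$ of $X$, possibly none. The product $T(x)=\prod_{j=1}^{2\ell}\sin\pi(x-x_j)$ is a trigonometric polynomial of degree $\ell$ that changes sign at the same points. Therefore $\int_{\R/\Z}hT\ne0$, which forces $\ell\ge N$.
\end{proof}

Given integers $\nu,N\ge1$, our comparison function is
\[
b(x)=b_{\nu,N}(x):=\frac{\cB_\nu(Nx)}{\nu!\,N^\nu},\qquad \inf b=\frac{m_\nu}{\nu!\,N^\nu}<0<\frac{M_\nu}{\nu!\,N^\nu}=\sup b.
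\]
By \eqref{FourierB}, we have $\widehat b(k)=0$ for $|k|<N$, and $b$ is of class $C^{\nu-2}$ when $\nu\ge2$. The points $j/N$, which we call \emph{knots}, cut $\R/\Z$ into $N$ open \emph{arcs}. On each arc $b^{(\nu)}=1$, because $B_\nu$ is monic of degree $\nu$. When we translate $b$, the knots and arcs move with it. Zeros are always counted without multiplicity in what follows.

\begin{lemma}\label{LemKey}
Let $\nu,N\ge1$ and $K>0$. If $f:\R/\Z\to\R$ is smooth, $\widehat f(k)=0$ for $|k|<N$, and $f^{(\nu)}\le K$, then
\[
\frac{K\,m_\nu}{\nu!\,N^\nu}\le f\le\frac{K\,M_\nu}{\nu!\,N^\nu}.
\]
\end{lemma}

\begin{proof}
We may take $K=1$. Suppose that the upper bound fails. After multiplying $f$ by a constant in $(0,1)$, we have $f^{(\nu)}<1$ and $\max f=f(x_0)=\sup b$ for some $x_0$. Translate $b$ so that it too reaches its supremum at $x_0$ (as a one-sided limit at a knot, if $\nu=1$). If instead the lower bound fails, do the same with the minimum and the infimum.

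In both situations $h:=b-f$ satisfies $h^{(\nu)}>0$ on each arc, and $h$ vanishes at $x_0$ (as a one-sided limit, if $\nu=1$). Moreover $h'(x_0)=0$ if $b$ is differentiable at $x_0$. We claim that $h$ is continuous and non-zero outside a set of at most $2N-1$ points. This contradicts Lemma \ref{LemSH}.

\smallskip

If $\nu=1$, then $h$ is strictly increasing on each arc. It has at most one zero in each arc, and none in the arc along which it tends to $0$ at $x_0$. Adding the $N$ knots gives at most $2N-1$ points.

\smallskip

If $\nu=2$, then $h$ is continuous and strictly convex on each closed arc, so it has at most two zeros in each. If $x_0$ is a knot, this tally counts it twice. If not, then $h(x_0)=h'(x_0)=0$, and $x_0$ is the only zero in its closed arc. Either way there are at most $2N-1$ zeros.

\smallskip

If $\nu\ge3$, then $h^{(\nu-2)}$ is continuous and strictly convex on each closed arc, so it has at most $2N$ zeros. By Rolle's theorem, differentiation on the circle cannot lower the number of zeros, and so $h'$ has at most $2N$ zeros. But $h'$ vanishes strictly between any two consecutive zeros of $h$, and also at the zero $x_0$ of $h$. Hence $h$ has at most $2N-1$ zeros.
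\end{proof}

\section{Proofs of Theorems \ref{Thm1}, \ref{Thm2} and \ref{Thm3}}

Take $n=0$ in the case of Theorems \ref{Thm1} and \ref{Thm2}, and set $N:=\lfloor 2\log_q d-(2n+4)\log_q\log_q d\rfloor$. For large $d$, this choice and \eqref{EN} give
\begin{equation}\label{choice}
E_N\le\frac{3d}{(\log_q d)^{n+2}},\qquad \frac{2g}{N^{n+1}}=\left(\frac1{2^{n+1}}+O_n\!\left(\frac{\log_q\log_q d}{\log_q d}\right)\right)\frac{d}{(\log_q d)^{n+1}}.
\end{equation}
For $0<r<1$ we write the Poisson kernel as
\[
\cP_r(x):=\sum_{k\in\Z}r^{|k|}e(kx)=\frac{1-r^2}{|1-re(x)|^2}>0.
\]

\begin{proof}[Proof of Theorems \ref{Thm2} and \ref{Thm3}]
The smooth real function
\[
f_r(\theta):=-\sum_{|k|\ge N}\frac{r^{|k|}p_k\,e(k\theta)}{(2\pi ik)^{n+1}}
\]
satisfies
\[
f_r^{(n+1)}(\theta)=\sum_{|k|<N}r^{|k|}p_k\,e(k\theta)-\sum_{j=1}^{2g}\cP_r(\theta-\theta_j)\le 2g+E_N.
\]
Apply Lemma \ref{LemKey} with $\nu=n+1$ and $K=2g+E_N$, and let $r\to1^-$. By Lemma \ref{LemRep} and Abel's theorem, $-f_r(\theta)$ tends to a limit within $E_N$ of $S_n(\theta,\chi_D)$. Consequently
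\[
-\frac{M_{n+1}}{(n+1)!}\cdot\frac{2g+E_N}{N^{n+1}}-E_N\ \le\ S_n(\theta,\chi_D)\ \le\ -\frac{m_{n+1}}{(n+1)!}\cdot\frac{2g+E_N}{N^{n+1}}+E_N.
\]
Both theorems now follow from \eqref{choice} and \eqref{defA}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Since $|1-r^Ne(Nx)|\le1+r^N$, we have
\[
\cP_r(x)\ge\frac{1-r^2}{(1+r^N)^2}\,\bigg|\sum_{k=0}^{N-1}r^ke(kx)\bigg|^2=\sum_{|k|<N}\frac{1-r^{2(N-|k|)}}{(1+r^N)^2}\,r^{|k|}e(kx).
\]
The constant term on the right is $1-2r^N/(1+r^N)$, and the other coefficients lie in $[0,r]$. We may assume that $\theta$ is none of the $\theta_j$. From \eqref{Weil} and the identity $\frac{\partial}{\partial r}\log|1-re(x)|=\frac{1-\cP_r(x)}{2r}$ we then obtain
\begin{align*}
\log\big|\cL\big(q^{-1/2}e(\theta),\chi_D\big)\big|&=\int_0^1\sum_{j=1}^{2g}\frac{1-\cP_r(\theta-\theta_j)}{2r}\dd r\\
&\le\int_0^1\left(\frac{2g\,r^{N-1}}{1+r^N}+\frac{E_N}2\right)\dd r=\frac{2g\log2}{N}+\frac{E_N}{2}.
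\end{align*}
It remains to insert \eqref{choice}.
\end{proof}

\noindent{\sc Remark}: For even degree $d=2g+2$, the product \eqref{Weil} acquires the factor $1-u$. This changes $\log|\cL|$ and each $S_n$ by $O(1)$, and the bound for the power sums becomes $|p_k|\le q^{k/2}+q^{-k/2}$. The proofs therefore cover that case too.

\section{Proof of Theorem \ref{Thm4}}\label{SecZeta}

The count of zeros in Lemma \ref{LemKey} also turns bounds for a function into bounds for its derivative.

\begin{lemma}\label{LemKol}
Let $\nu\ge3$, $N\ge1$ and $b=b_{\nu,N}$. If $f:\R/\Z\to\R$ is smooth, $f^{(\nu)}<1$, and $\min b<f<\max b$, then $\min b'\le f'\le\max b'$.
\end{lemma}

\begin{proof}
Since $b$ has period $1/N$, the circle splits into $2N$ intervals on which $b$ passes alternately from its minimum to its maximum, and from its maximum to its minimum. Suppose that $f'(x_0)>\max b'$. Translate $b$ so that $x_0$ lies in an interval of the first kind and $b(x_0)=f(x_0)$.

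The function $h:=b-f$ has opposite signs at the ends of each interval, so it has a zero inside each. On the interval containing $x_0$ it starts negative and ends positive, while $h(x_0)=0$ and $h'(x_0)<0$. It thus has at least three zeros there, and at least $2N+2$ in all. By Rolle's theorem so does $h^{(\nu-2)}$, which is impossible because $h^{(\nu-2)}$ is strictly convex on each of the $N$ closed arcs. If $f'(x_0)<\min b'$, use an interval of the second kind.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm4}]
Let $n\ge2$ be even, and put $\nu:=n+2$ and $\delta:=\pi/\log\log t$. Fix a smooth $\psi\ge0$, supported in $[-1,1]$ and with integral $1$, and consider the smooth function
\[
F(x):=-\frac{2\pi}{\delta^{\nu}\log t}\int_{-1}^1S_{n+1}\Big(t+\delta x+\frac yt\Big)\,\psi(y)\dd y.
\]
For any fixed integer $N\ge1$, the following hold uniformly for $|x|\le N$ as $t\to\infty$.
\begin{itemize}
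\item[(i)] $m_\nu/\nu!-o(1)\le F(x)\le M_\nu/\nu!+o(1)$. This is the known case of \eqref{zeta} with the odd index $n+1$.
\item[(ii)] $F^{(j)}(x)\ll_n1$ for $0\le j\le\nu-1$, with a constant independent of $N$. This is \eqref{Littlewood}.
\item[(iii)] $F^{(\nu)}(x)\le1+o(1)$. Indeed, let $\vartheta(\tau)=\arg\Gamma(\frac14+\frac{i\tau}2)-\frac\tau2\log\pi$. Then $S_0(\tau)+\vartheta(\tau)/\pi+1$ counts the zeros of $\zeta$ up to height $\tau$ (see \cite[\S9.3]{Tit}), so it is non-decreasing, and $\vartheta'(\tau)\sim\frac12\log\tau$.
\end{itemize}

Fix $0<\lambda<1$ and a smooth $\phi:\R\to[0,1]$, supported in $(-\frac12,\frac12)$ and equal to $1$ near $0$. Let $f$ be the $1$-periodic function given by
\[
f(x):=\lambda N^{-\nu}\phi(x)F(Nx)\qquad(|x|\le\tfrac12).
\]
By Leibniz's rule, (ii) and (iii), we have $f^{(\nu)}\le\lambda+O_n(1/N)+o(1)$. We can therefore fix $N$, depending on $n$ and $\lambda$, so that $f^{(\nu)}<1$ for all large $t$. By (i), we also have $\min b_{\nu,N}<f<\max b_{\nu,N}$ for all large $t$. Since $b_{\nu,N}'=b_{n+1,N}$, Lemma \ref{LemKol} at the point $0$ yields
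\[
\frac{m_{n+1}}{(n+1)!}\le\lambda F'(0)\le\frac{M_{n+1}}{(n+1)!}.
\]
Finally, $S_n'=S_{n-1}\ll_n\log t$ near $t$, and hence
\[
F'(0)=-\frac{2}{\pi^n}\cdot\frac{(\log\log t)^{n+1}}{\log t}\,S_n(t)+o(1).
\]
Letting $t\to\infty$ and then $\lambda\to1^-$ gives \eqref{zeta}.
\end{proof}

\end{document}
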